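# Exact hierarchy of fractional resonances of SU($n$) fermions in a synthetic flux ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the multi-body resonances of a laser-driven Mott insulator of SU($n$) fermions in a synthetic flux ladder. For $n=2$ we prove that every reduced fraction $\Omega/U=p/q\le1$ of Rabi frequency to interaction is a resonance at every nonzero flux. It appears at order exactly $q+2p-2$ in the tunneling, and all its leading amplitudes are products of explicit $2\times2$ matrices. For $p<q$ we derive the onset of depletion in the thermodynamic limit. Its rate scales as $J(J/U)^{2q+4p-6}$ and is positive throughout the window $|q\Omega-pU|<4pJ|\cos(\phi/2)|$, where $J$ is the tunneling and $\phi$ the flux. For every $n$ and generic flux, the resonant ratios are exactly the rationals in $(0,1]$. We also obtain the $n=2$ microcanonical population at every fraction, and correct earlier predictions at $\Omega=U/3$.

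## I. Introduction

Atoms in a Mott insulator can be set in motion if a second energy scale pays for double occupancy. In tilted optical lattices this mechanism produces constrained quantum dynamics [1], and resonances involving several tunneling steps have been observed [2].

Alkaline-earth atoms allow the energy to come from a laser drive instead. Mamaev, Bilitewski, Sundar and Rey [3] studied the resulting SU($n$) flux ladder numerically on small chains and found resonances at fractional values of $\Omega/U$. For $n=2$ they estimated the couplings at $U/2$ and $U/3$. From energy matching they predicted resonances at general $p/q$, where $q$ spin flips pay for $p$ doublons that may be far apart.

Related hierarchies occur in other models. Bubble nucleation in the Ising chain [4] has resonances at unit fractions, whose amplitudes were computed through third order in Ref. [5]. Chang and Zhao [6] recently found the minimal number of steps at rational resonances of a Stark chain with one domain wall, and worked out a third-order case. Prethermalization theorems [7,8] show that the sum of the large energies is conserved for very long times, but do not say whether energy passes from one to the other. Counting steps cannot settle this either, because paths can cancel. In the two-leg ladder they do: for $p>1$ the $q$-step process has zero total amplitude.

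In this work we find the first process that survives, for every fraction. We compute its amplitude, prove that it is nonzero, and derive the depletion it causes in an infinite chain. To our knowledge none of these was known for $p>1$. The case $p=1$, which parallels the Ising problem, follows as a special case.

Section II treats $n=2$ and Section III treats general $n$. Section IV discusses consequences for experiments. The longer proofs are in the appendices.

## II. SU(2) system

### A. Fermi-Hubbard model

We take $L$ sites and $L$ atoms, and use the eigenstates $\uparrow,\downarrow$ of the drive. After dropping a constant and rephasing the operators, the Hamiltonian of Ref. [3] is

$$
H=UP-\Omega K+J\sum_jT_j,\qquad T_j=\sum_{\sigma\sigma'}R_{\sigma'\sigma}a^\dagger_{j+1,\sigma'}a_{j\sigma}+\text{h.c.},\qquad R=\begin{pmatrix}c&-s\\ s&c\end{pmatrix}. \tag{1}
$$

Here $U,\Omega,J>0$, $c=\cos(\phi/2)$ and $s=\sin(\phi/2)$. The operator $P$ counts doublons and $K$ counts $\downarrow$ atoms. The reference state is $|\psi_0\rangle=|\uparrow\cdots\uparrow\rangle$.

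We call a hole $h$ or a doublon $d$ a *defect*. Parts of the chain need not be at unit filling, so we extend $P$ as half the number of defects, and $K$ as $P$ plus the number of sites in the state $\downarrow$. Then $P+K$ counts the sites that are not $\uparrow$. The site energies are $0$ for $\uparrow$, $-\Omega$ for $\downarrow$, and $\epsilon=(U-\Omega)/2$ for a defect.

Write $\Omega=\Omega_0+\delta$ and $H_0=UP-\Omega_0K$. The Schrieffer-Wolff transformation [9,10] is the anti-Hermitian power series $S$ in $J$ and $\delta$, with no matrix elements between degenerate states of $H_0$, such that

$$
\tilde H=e^SHe^{-S}
$$

commutes with $H_0$. We call $\Omega_0/U$ a *resonance of order $m$* if, at $\delta=0$, the lowest order at which $\tilde H$ couples $\psi_0$ to another state is $m$. The chain is always taken to be long compared with the order considered.

### B. Resonant amplitudes of dressed states

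Fix $\Omega=\Omega_0=pU/q$ with coprime $1\le p\le q$.

A *string* is a defect, followed by zero or more $\downarrow$ sites, followed by a defect. A *cluster* consists of $p$ strings placed end to end, with $p+q$ atoms on $p+q$ sites. We require that the part to the left of each bond inside a string has a *deficit* or a *surplus* of exactly one atom. For example, $(h\,h)(d\downarrow d)$ is a cluster for $p/q=2/3$.

Between its first and last site, a cluster consists of $q-1$ *blocks*. A block is either a $\downarrow$ site or a *junction*, the pair of defects where two strings meet. For each block let $X$ be $\epsilon$ plus the energy of the sites to its left, and set $\kappa=s\Omega/[(U-\Omega)X^2]$. In the basis $(\uparrow,\downarrow)$ define

$$
M_\downarrow=\frac{U}{X(X-U)}\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
M_{hd}=\kappa\begin{pmatrix}\dfrac{c}{\Omega+X}&\dfrac{-2sU\Omega}{(U+\Omega)(\Omega^2-X^2)}\\[2mm]0&\dfrac{c}{\Omega-X}\end{pmatrix},
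$$

$$
M_{dd}=\kappa U\begin{pmatrix}\dfrac{c}{(\Omega+X)^2}&\dfrac{2s}{\Omega^2-X^2}\\[2mm]0&\dfrac{c}{(\Omega-X)^2}\end{pmatrix},\qquad M_{dh}=M_{hd}+M_{dd}. \tag{2}
$$

The junction labels apply when there is a deficit on the left. For a surplus, exchange $h$ and $d$. No denominator vanishes, because $p$ and $q$ are coprime.

**Result 1.** *Let $s\ne0$ and $m=q+2p-2$. Below order $m$, $\tilde H$ conserves $P$ and $K$ separately on all states. At order $m$, the only processes that raise them replace $p+q$ consecutive $\uparrow$ sites by a cluster $f$. If its blocks have matrices $M_1,\dots,M_{q-1}$ from left to right, the amplitude is*

$$
A_f=\pm J^m\langle\downarrow|R\,M_{q-1}R\cdots M_1R|\uparrow\rangle. \tag{3}
$$

*At least one $A_f$ is nonzero. Hence $p/q$ is a resonance of order exactly $q+2p-2$.*

Appendix A proves the selection rule. Appendices B and C derive Eq. (3) and the relative signs needed below.

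To prove non-vanishing, choose the strings so that the first $i$ of them contain $\lfloor iq/p\rfloor$ internal bonds in total. The $i$th junction then has $X=iU-\lfloor iq/p\rfloor\Omega$, so

$$
0<X<\Omega. \tag{4}
$$

Start from $y=R|\uparrow\rangle$, for which $y_\downarrow=s\neq0$, and apply $y\mapsto RMy$ block by block. A $\downarrow$ block multiplies $y_\downarrow$ by the nonzero number $sU/[X(X-U)]$. A junction replaces $y_\downarrow$ by $(s,c)My$, and Eq. (2) gives

$$
(s,c)\left[\frac{\Omega+X}{U}M_{dd}-M_{hd}\right]y
=2\kappa y_\downarrow\left[\frac{s^2\left(\Omega+X+\frac{U\Omega}{U+\Omega}\right)}{\Omega^2-X^2}+\frac{c^2X}{(\Omega-X)^2}\right].
$$

The last bracket is positive by Eq. (4). At least one of the two junction types therefore keeps $y_\downarrow\ne0$. We choose that type at each junction, and choose the last defect to restore unit filling. The resulting cluster has $A_f\neq0$. ∎

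The freedom to choose matters, since individual amplitudes can vanish. For the cluster $(h\,h)(d\downarrow d)$, Eq. (3) gives $\pm324\,s^3(c^2-\tfrac35s^2)J^5/U^4$.

For $p=1$ there are no junctions. With $J_\perp=J|s|$,

$$
|A_f|=J_\perp^q\prod_{i=1}^{q-1}\frac{U}{i\Omega(U-i\Omega)}=U\left(\frac{J_\perp}{U}\right)^q\left(\frac{q^q}{q!}\right)^2. \tag{5}
$$

This reproduces the value $4J_\perp^2/U$ of Ref. [3] at $q=2$. At $q=3$ it replaces the estimate $27J_\perp^3/U^2$ by $\frac{81}{4}J_\perp^3/U^2$. The same sum over orderings gives the three-spin Ising amplitude of Ref. [5].

### C. Relaxation

We now take $p<q$ and $s\neq0$, and allow a detuning of the order of the tunneling. Put $g=J/U$ and fix $\theta=(q\Omega-pU)/J$. In this subsection $S$ is truncated at order $2m$.

Place a cluster on sites $1,\dots,p+q$, with defects at $x_1<\dots<x_{2p}$. For each sequence $w$ of defect types, define

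$$
\Phi_w(k)=\frac{U^{m-1}}{J^m}\sum_{f\text{ of type }w}A_f\det\left[e^{-ik_ax_b}\right]_{a,b=1}^{2p},\qquad \omega(k)=2c\sum_{a=1}^{2p}\cos k_a-\theta .
$$

**Result 2.** *(i) For small $g$, every initial state and all $t\ge0$,*

$$
\frac{|\langle n_\uparrow(t)\rangle-\langle n_\uparrow(0)\rangle|}{L}\le C\left(g+g^{m-1}Jt\right), \tag{6}
$$

*where $n_\uparrow=L-K$ and $C$ is independent of $L$, $g$ and $t$.*

*(ii) Start from $e^{-S}\psi_0$, the polarized state with its virtual admixtures. At fixed $\tau=Jt$,*

$$
\lim_{L\to\infty}\frac{\langle n_\uparrow(0)\rangle-\langle n_\uparrow(t)\rangle}{L}=g^{2m-2}\left[F(\tau)+O(g)\right],
$$

$$
F(\tau)=\frac{q}{(2p)!}\sum_w\int\frac{d^{2p}k}{(2\pi)^{2p}}\,|\Phi_w(k)|^2\,\frac{\sin^2(\omega\tau/2)}{(\omega/2)^2}. \tag{7}
$$

*(iii) If $|\theta|<4p|c|$, then $\liminf_{\tau\to\infty}F(\tau)/\tau>0$. If $|\theta|>4p|c|$, then $F$ is bounded.*

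The proof is in Appendix D. The physical picture is that the $2p$ defects fly apart as free fermions, and their total bandwidth sets the width of the resonance. Part (iii) shows that interference cannot switch off the resonance anywhere inside this window. It also shows that the order in Result 1 controls a physical observable.

Ref. [3] compared the late-time population with an equal-weight average over the states degenerate with $\psi_0$. We can evaluate this average at every fraction. Put $r=q/p$. At doublon density $x$, the densities of $h$, $\downarrow$ and $\uparrow$ sites are $x$, $(r-1)x$ and $u=1-(r+1)x$. The entropy per site,

$$
-u\ln u-2x\ln x-(r-1)x\ln[(r-1)x],
$$

is strictly concave in $x$. Its maximum satisfies $u^{r+1}=(r-1)^{r-1}x^{r+1}$ and dominates as $L\to\infty$. Since $n_\uparrow/L=u+x$,

$$
\frac{\langle n_\uparrow\rangle_{\rm mc}}{L}=\frac{1+\lambda}{1+r+\lambda},\qquad \lambda=(r-1)^{\frac{r-1}{r+1}}, \tag{8}
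$$

with $\lambda=1$ at $r=1$. For $p=1$ this agrees with the value $2/(q+2)$ of Ref. [3] only at $q=1,2$. At $\Omega=U/3$ it gives $(1+\sqrt2)/(4+\sqrt2)\approx0.446$ instead of $2/5$.

## III. SU($n$) system

### A. Fermi-Hubbard model

We use the equally spaced drive of Ref. [3] and label its levels downward by $\nu=0,\dots,n-1$. The Hamiltonian has the form of Eq. (1), with

$$
P=\sum_j\binom{n_j}{2},\qquad K=\sum_{j,\nu}\nu\,n_{j\nu},\qquad R=e^{-i\phi S^y}.
$$

Here $S^y$ is the spin-$(n-1)/2$ matrix. In particular $R_{\nu0}=\binom{n-1}{\nu}^{1/2}c^{\,n-1-\nu}s^\nu$. The state $\psi_0$ has one atom in level $0$ on each site.

### B. Many-body resonances

**Result 3.** *Let $n\ge2$.*

*(i) Only rational ratios $\Omega/U\le1$ can be resonances. For $\Omega>U$, the quench from $\psi_0$ obeys $\langle K\rangle/L\le2J/(\Omega-U)$ at all times.*

*(ii) Each reduced fraction $p/q\le1$ is a resonance for all but finitely many $\phi\in[0,2\pi)$. Its order lies between $\lceil q/(n-1)\rceil$ and $q+2p-2$. If $e^{i\phi}$ is transcendental, all these fractions are resonances.*

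*(iii) If $sc\neq0$, the resonance $1/q$ has order exactly $\ell=\lceil q/(n-1)\rceil$. Let the atom on site $i$ move to level $\nu_i$ on site $i+1$, for $i=1,\dots,\ell$, with $\sum_i\nu_i=q$. The amplitude is*

$$
A=\pm J^\ell\prod_{i=1}^{\ell}R_{\nu_i0}\prod_{i=1}^{\ell-1}\frac{U}{K_i\Omega\,(U-K_i\Omega)},\qquad K_i=\nu_1+\dots+\nu_i. \tag{9}
$$

The proof is in Appendix E. By Lindemann's theorem, the last statement of (ii) covers the flux $\phi=2$ used for $n=4$ in Ref. [3].

## IV. Experimental implications

For $n=2$, Result 2 places the edges of each fractional resonance at

$$
\Omega=\frac pq\left(U\pm4J|c|\right),
$$

to first order in $J$. All fractions thus have the same relative width. The windows around $U/q$ and $U/(q+1)$ are separate when $U>4J|c|(2q+1)$, so a flux near $\pi$ helps to resolve them.

The orders indicate which features are within reach. The resonance at $2U/3$ is of fifth order, like the one at $U/5$, although it needs only three spin flips. Equation (5) shows that at large $q$ each further unit fraction costs a factor of about $e^2J_\perp/U$ in amplitude. These are strong-coupling statements, and at a given finite $U/J$ they serve as estimates.

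## V. Conclusions and outlook

We have found the order and the leading amplitudes of every resonance of the polarized two-leg ladder at positive drive, together with the line shape of each fractional one. For any number of legs and generic flux, the resonant ratios are the rationals in $(0,1]$.

Two questions remain open. Equation (7) describes the onset of depletion, with $J/U\to0$ taken before $Jt\to\infty$, and we have not proved that the population later reaches Eq. (8). For $n\ge3$ and $p\ge2$ we have only bounded the order, since sites with three or more atoms open additional channels.

## Appendix A: Selection rule

Give the bond between sites $b$ and $b+1$ its own coupling $J_b$. The coefficients of $S$ and $\tilde H$ are built from the $T_b$ and $K$ by taking commutators and by multiplying matrix elements by functions of $H_0$ energy differences. The operators $H_0$ and $K$ are sums of on-site terms. The coefficient of a monomial $\delta^a\prod_bJ_b^{m_b}$ containing at least one $J_b$ therefore has two properties.

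- **Linkage.** It vanishes unless the bonds with $m_b>0$ form an interval, and it acts only on the sites of that interval.
- **Parity.** It contains $m_b$ hops across bond $b$. It changes the parity of the occupation of site $j$ exactly when $m_{j-1}+m_j$ is odd.

Both properties hold for any series of nested commutators of these operators, such as $e^SKe^{-S}-K$.

Suppose such a coefficient acts on $N$ sites and changes $(P,K)$ by $(p',q')$, with $p'\ge1$. Let the bonds with odd $m_b$ form $r$ maximal runs. Exactly $2r$ sites switch between being a defect and being singly occupied, so $r\ge p'$.

Each of these sites raises $K$ by at most $1/2$, and every other site raises it by at most $1$. Hence $q'\le N-r$. Consecutive runs are separated by at least one bond with $m_b\ge2$, so

$$
\sum_bm_b\ge(N-1)+(r-1)\ge q'+2p'-2. \tag{A1}
$$

A term commuting with $H_0$ changes $(P,K)$ by an integer multiple of $(p,q)$. Equation (A1) and its adjoint show that any nonzero change needs order at least $m$.

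Equality requires $(p',q')=(p,q)$, $r=p$ and $N=p+q$. Every site must then start in $\uparrow$. The ends of the runs become defects and the other sites become $\downarrow$. The runs have $m_b=1$ and are separated by single bonds with $m_b=2$. A bond with $m_b=1$ transfers exactly one atom. The final state is therefore a cluster, and it determines the monomial uniquely. ∎

## Appendix B: Factorization of the amplitude

Set $\delta=0$ and fix a cluster $f$ on sites $1,\dots,N=p+q$. We cut it at the bonds with $m_b=1$, which we call *links*. The approach is in the spirit of expansions about the atomic limit [11]. We write $\tilde O=e^SOe^{-S}$.

The particle-hole transformation

$$
a_{j\uparrow}\to b_{j\uparrow}=(-1)^ja^\dagger_{j\downarrow},\qquad a_{j\downarrow}\to b_{j\downarrow}=-(-1)^ja^\dagger_{j\uparrow}
$$

leaves $H$ invariant, fixes $\uparrow$ and $\downarrow$, and exchanges $h$ and $d$. At a link $l$ put $\xi=a$ for a deficit and $\xi=b$ for a surplus. The part of $T_l$ that transfers the atom in the required direction is $\sum R_{\alpha\sigma}\xi^\dagger_{l+1,\alpha}\xi_{l\sigma}$.

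Let $f_l$ be the restriction of $f$ to sites $1,\dots,l$, and let $E$ be its energy. On the isolated chain $1,\dots,l$, define $Y^{(l)}_\sigma$ as the coefficient of $\prod_{b<l}J_b^{m_b}$ in $\langle f_l|\tilde\xi_{l\sigma}|\psi_0\rangle$. Clearly $Y^{(1)}=\pm|\uparrow\rangle$.

**The last link.** With $b=N-1$,

$$
J_b\,\partial_{J_b}\tilde H=J_b\tilde T_b+\left[J_b(\partial_{J_b}e^S)e^{-S},\tilde H\right].
$$

Take the matrix element between $f$ and $\psi_0$. In the commutator, $H_0$ contributes zero because the two states are degenerate. In the remaining terms the intermediate state is also degenerate with them. One factor then has order at least $m$ by Eq. (A1), and the other has order at least one.

Only $J_b\tilde T_b$ contributes at order $m$. The monomial is linear in $J_b$, so we may set $J_b=0$ inside $S$. On the last site only $\xi^\dagger_{N\downarrow}$ acts nontrivially, which gives

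$$
A_f=\pm J^m\langle\downarrow|R\,Y^{(N-1)}. \tag{B1}
$$

**An equation of motion.** On $l<N$ sites, $P+K$ cannot change by $p+q$. Thus $\tilde H$ conserves $P$ and $K$ to all orders there, and the coefficients of $S$ are rational functions of $\Omega$ that are regular at $pU/q$. We may compute $Y^{(l)}$ at irrational $\Omega/U$ and take the limit.

Let $O$ be a series that has the linkage and parity properties once we add a fictitious bond with $m_l=1$ to the right of site $l$. The operator $\xi_{l\sigma}$ is an example, and $\tilde O$ inherits these properties from $O$.

Suppose $f_l$ has $2i-1$ defects. Any configuration $f'$ with the same $P$ and $K$ has $2i-1$ defects and no $\uparrow$ site. A contribution to $\langle f'|\tilde O|\psi_0\rangle$ must use all $l-1$ bonds. Its odd bonds, including the fictitious one, form $i$ runs. Its order is therefore at least $(l-1)+(i-1)$, which is the order of the monomial defining $Y^{(l)}$.

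Now $\tilde H-H_0$ has order at least one, conserves $P$ and $K$, and has $\psi_0$ as an eigenvector. At this minimal order we obtain

$$
\langle f_l|[\tilde H,\tilde O]|\psi_0\rangle=E\,\langle f_l|\tilde O|\psi_0\rangle. \tag{B2}
$$

**Removing a block.** Let $H_{\rm bl}$ be the Hamiltonian of the last block of $f_l$, and let $l'$ be the link entering it. Choose

$$
O_\beta=\left(E-[H_{\rm bl},\,\cdot\,]\right)^{-1}\xi_{l\beta},
$$

expanded in the internal coupling of the block. This series has the properties required above.

The inverse exists on fermion-odd operators at irrational $\Omega/U$. Indeed $E=(i-\frac12)U-(i'-\frac12)\Omega$, where $i'\ge2$ counts the links up to and including $l$. On a single site, an odd operator changes the energy by $\pm U/2\pm\Omega/2$, which differs from $E$. On a junction it changes $P$ by $\pm1/2$, whereas $i\ge2$.

By construction,

$$
\xi_{l\beta}=EO_\beta-[H,O_\beta]+J_{l'}[T_{l'},O_\beta].
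$$

Equation (B2) cancels the first two terms. In the third we may set $J_{l'}=0$ inside $S$, so the matrix element factorizes. Using $[\xi^\dagger_{l'+1,\alpha}\xi_{l'\sigma},O_\beta]=-\{\xi^\dagger_{l'+1,\alpha},O_\beta\}\xi_{l'\sigma}$, we find

$$
Y^{(l)}=-MR\,Y^{(l')},\qquad
M_{\beta\alpha}=\langle f_{\rm bl}|e^{S}\{\xi^\dagger_{l'+1,\alpha},O_\beta\}e^{-S}|\psi_0\rangle. \tag{B3}
$$

Here $M$ is evaluated on the isolated block, at order zero for a site and order two for a junction. Iterating Eq. (B3) in Eq. (B1) gives Eq. (3).

**Signs.** Order the Fock states from left to right, and create a doublon on site $j$ with $(-1)^ja^\dagger_{j\uparrow}a^\dagger_{j\downarrow}$. Moving a block by one site reverses the sign of each doublon and each operator $b$ in Eq. (B3). There is an odd number of these for a junction and an even number for a $\downarrow$ site. The sign in Eq. (3) is therefore $(-1)^{\text{sum of junction positions}}$ times a sign depending only on $w$. The latter drops out of Eq. (7).

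## Appendix C: Block matrices

Here we set $J=1$, write $\Delta=U-\Omega=2\epsilon$, and use the unstaggered doublon $a^\dagger_\uparrow a^\dagger_\downarrow$. Let $v=e^{-S}\psi_0$ have energy $E_v$ on the block. If $\langle u|=\langle f_{\rm bl}|e^S$ is an eigenvector with energy $E_u$, Eq. (B3) becomes

$$
M_{\beta\alpha}=\langle u|Z\rangle,\qquad Z=\xi^\dagger_\alpha G(E)\xi_\beta v-\xi_\beta G(-x)\xi^\dagger_\alpha v, \tag{C1}
$$

where $G(z)=(z+E_v-H_{\rm bl})^{-1}$ and $x=E-E_u+E_v$. At order zero, $x+\epsilon=X$. By particle-hole symmetry, four cases suffice.

**A $\downarrow$ site.** Only $(\beta,\alpha)=(\uparrow,\downarrow)$ contributes. It gives $1/(X-U)-1/X$, which is $M_\downarrow$.

For junctions, call the sites $A,B$ and their hopping operator $T$. To first order,

$$
v=|\uparrow\uparrow\rangle+\frac{s}{\Delta}\left(|hd\rangle+|dh\rangle\right).
$$

**The junction $hh$ after a surplus.** The empty state is an exact eigenvector, with $E_u=\Delta$. Let $N_{\beta\gamma}$ denote Eq. (C1) with $\xi_\beta=a_{B\beta}$ and with $\xi^\dagger_\alpha$ replaced by $a_{A\gamma}$.

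The two-particle wave function $\psi$ of $v$ satisfies $(\mathsf h_1+\mathsf h_2+UD)\psi=E_v\psi$. Here $\mathsf h$ is the one-particle Hamiltonian with levels $0,-\Omega$, and $D$ projects onto equal sites. Put $G_i=(z_i-\mathsf h_i)^{-1}$, with $z_1=E+E_v-\epsilon$ and $z_2=\epsilon-E$. Since $z_1+z_2=E_v$,

$$
N_{\beta\gamma}=-[(G_1+G_2)\psi](A\gamma,B\beta)=-U\,[G_1G_2D\psi](A\gamma,B\beta).
$$

The vector $D\psi$ is of first order, and one more hop is needed to separate the atoms. We may thus set $z_1=-z_2=X$. With $g_\uparrow(z)=1/z$, $g_\downarrow(z)=1/(z+\Omega)$, and a bar for the opposite spin,

$$
N_{\beta\gamma}=-\frac{Us}{\Delta}\begin{pmatrix}-s&c\\-c&-s\end{pmatrix}_{\gamma\beta}g_\gamma(X)\,g_\beta(-X)\left[g_{\bar\gamma}(-X)+g_{\bar\beta}(X)\right].
$$

Comparison with Eq. (2) gives

$$
N_{\beta\downarrow}=(M_{dd})_{\beta\uparrow},\qquad N_{\beta\uparrow}=-(M_{dd})_{\beta\downarrow}. \tag{C2}
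$$

Since $\xi_\alpha^\dagger=b^\dagger_{A\alpha}$, the block matrix is $(-1)^AM_{dd}$.

**The junction $hd$ after a deficit.** The combinations $|hd\rangle\pm|dh\rangle$ have opposite particle-hole parity, so each gives an eigenvector $u$. Put $X'=E-\epsilon$ and $X''=x+\epsilon$. Both equal $X$ up to second-order corrections. Through first order,

$$
\begin{aligned}
G(E)a_{B\uparrow}v&=-\frac{|\uparrow h\rangle}{X'}-\frac{c}{X^2}|h\uparrow\rangle+\frac{s}{X+\Omega}\Big(\frac1\Delta-\frac1X\Big)|h\downarrow\rangle,\\
G(E)a_{B\downarrow}v&=-\frac{s}{\Delta X}|h\uparrow\rangle,\\
-G(-x)a^\dagger_{A\downarrow}v&=-\frac{|d\uparrow\rangle}{X''}-\frac{c}{X^2}|\uparrow d\rangle+\frac{s}{X-\Omega}\Big(\frac1\Delta+\frac1X\Big)|\downarrow d\rangle,\\
-G(-x)a^\dagger_{A\uparrow}v&=\frac{s}{\Delta X}|\uparrow d\rangle .
\end{aligned}
$$

Expand $Z=Z_0+Z_1+Z_2+\dots$ at fixed $E$ and $x$. Then $Z_0=(E_u-E_v-\Delta)\zeta_0$, where $\zeta_0=-|dh\rangle/(X'X'')$ for $(\beta,\alpha)=(\uparrow,\downarrow)$ and $\zeta_0=0$ otherwise. Define $\zeta_1=(\Delta-H_0)^{-1}(Z_1+T\zeta_0)$. The vectors needed are:

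| $(\beta,\alpha)$ | $Z_1+T\zeta_0$ |
|---|---|
| $(\uparrow,\uparrow)$ | $-\frac{c}{X^2}\lvert\uparrow\uparrow\rangle-\frac{sU}{\Delta X(X+\Omega)}\lvert\uparrow\downarrow\rangle$ |
| $(\downarrow,\downarrow)$ | $-\frac{c}{X^2}\lvert\uparrow\uparrow\rangle+\frac{sU}{\Delta X(X-\Omega)}\lvert\downarrow\uparrow\rangle$ |
| $(\uparrow,\downarrow)$ | $\frac{s}{X^2}\lvert\uparrow\uparrow\rangle+s\left[\frac1{X^2}-\frac{2U}{\Delta(X^2-\Omega^2)}\right]\lvert\downarrow\downarrow\rangle$ |
| $(\downarrow,\uparrow)$ | $0$ |

Subtracting $(E_u-H_{\rm bl})(\zeta_0+\zeta_1)$ from $Z$ leaves $\langle u|Z\rangle$ unchanged. Up to third-order terms, what remains is $Z_2-E_v\zeta_0+T\zeta_1$. This is of second order, so we may replace $u$ by its unperturbed value and extend the result by linearity to $\langle hd|$.

The vector $\zeta_0$ has no $|hd\rangle$ component. Neither does $Z$, since the last operator in each term adds an atom to $A$ or removes one from $B$. Hence $M_{\beta\alpha}=\langle hd|T|\zeta_1\rangle$. Contracting the table with

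$$
\langle hd|T(\Delta-H_0)^{-1}=-\frac s\Delta\langle\uparrow\uparrow|+\frac cU\langle\uparrow\downarrow|-\frac cU\langle\downarrow\uparrow|-\frac{s}{U+\Omega}\langle\downarrow\downarrow|
$$

gives $M_{hd}$.

**The junction $dh$ after a deficit.** Yang's pairing operator [12], $\eta=a_{A\uparrow}a_{A\downarrow}-a_{B\uparrow}a_{B\downarrow}$, commutes with $H_0$, $T$, $S$ and $a_{B\beta}$, and annihilates $v$. Moreover,

$$
\langle hh|\eta=\langle hd|-\langle dh|,\qquad[\eta,a^\dagger_{A\downarrow}]=a_{A\uparrow},\qquad[\eta,a^\dagger_{A\uparrow}]=-a_{A\downarrow}.
$$

Equations (B3) and (C2) then give $M_{hd}-M_{dh}=-M_{dd}$. This completes the derivation of Eq. (2). ∎

## Appendix D: Depletion dynamics

We use the Lieb-Robinson bound for fermions [13]. For a bounded, finite-range, fermion-even interaction, the commutator of an evolved local observable with a distant one decays exponentially outside a linear light cone. The constants are independent of $L$ and of on-site terms.

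With $S$ truncated at order $2m$, Taylor's theorem and Result 1 give

$$
e^SHe^{-S}=H_0+J\left(\mathcal H+g^{m-1}\mathcal W\right)+Jg^{2m}\mathcal R.
$$

Here $\mathcal H$ and $\mathcal W$ are finite-range sums that commute with $H_0$. The first conserves $P$ and $K$, and the second contains the terms that change them. The remainder $\mathcal R$ is a sum of quasi-local terms. All local norms are bounded uniformly in $L$ and $g$.

**Part (i).** The operator $e^{-S}Ke^S$ differs from $K$ by $O(gL)$ in norm. Its commutator with $H$ has norm $O(Jg^{m-1}L)$. Integrating in time gives Eq. (6).

**Part (ii).** In the rotated frame the initial state is $\psi_0$ and the observable is $\tilde K$. At fixed $\tau$, the Lieb-Robinson bound makes each nested commutator below $O(L)$ times its explicit couplings.

By Duhamel's formula, dropping $\mathcal R$ changes $\langle\tilde K\rangle/L$ by $O(g^{2m})$. Then $H_0$ drops out, because it commutes with the remaining terms and annihilates $\psi_0$. We expand in $g^{m-1}\mathcal W$:

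- The zeroth-order term is constant, since $\psi_0$ is an eigenvector of $\mathcal H$.
- The first-order term needs a matrix element of $\tilde K$ between $\psi_0$ and another degenerate state. By Eq. (A1) this costs $g^m$, so the term is $O(g^{2m-1}L)$.
- The third-order remainder is $O(g^{3m-3}L)$, which is $O(g^{2m-1}L)$ because $m\ge2$.
- In the second-order term we may set $g=0$ in $\mathcal H$, $\mathcal W$ and $\tilde K$, with the same error.

Writing $\mathcal H_0,\mathcal W_0$ for the values at $g=0$, the change in $\langle\tilde K\rangle/L$ is

$$
\frac{q\,g^{2m-2}}{L}\Big\|\int_0^\tau d\tau'\,e^{-i\mathcal H_0\tau'}\mathcal W_0\psi_0\Big\|^2+O(g^{2m-1}). \tag{D1}
$$

On these states $\mathcal H_0$ equals $-\theta$ plus a term that exchanges a defect with an adjacent singly occupied site. In the staggered basis of Appendix B the exchange amplitude is $c$ for both kinds of defect.

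As in related constrained Hubbard chains [14,15], the sequence of defect types and the sequence of spins are both conserved. The ordered defect positions evolve as $2p$ free spinless fermions, with energy $\omega(k)$. Since $q>p$, the spin sequence contains a nonempty run of $\downarrow$ spins that records where the cluster was created. Different translates of a cluster therefore do not interfere as $L\to\infty$. Fourier transformation of Eq. (D1) gives Eq. (7).

**Part (iii).** If $|\theta|>4p|c|$, then $\omega$ is bounded away from zero and $F$ is bounded.

Now let $|\theta|<4p|c|$. By Result 1, some $\Phi=\Phi_w$ is a nonzero polynomial in $z_a=e^{-ik_a}$. All its exponents lie in $[1,N]$, where $N=p+q$. Both ends of a cluster are defects, so every monomial of $\Phi$ contains one exponent $1$ and one exponent $N$.

Divide by $\omega=c\sum_a(z_a+z_a^{-1})-\theta$ in the variable $z_1$:

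$$
\Phi=\omega Q+r_0+r_1z_1,
$$

where $Q$ is a Laurent polynomial and $r_0,r_1$ are Laurent polynomials in the other variables. On an open set of real $(k_2,\dots,k_{2p})$, the equation $\omega=0$ has two simple real solutions $k_1$. If $\Phi$ vanished at all these solutions, $r_0$ and $r_1$ would vanish on that set and hence identically.

In that case $\Phi=\omega Q$. Comparing the extreme powers of each variable shows that all exponents of $Q$ lie in $[2,N-1]$. A monomial of $\omega Q$ then has at most one exponent outside this range, which is a contradiction.

So $\Phi\neq0$ at some point where $\omega=0$ and $\partial_{k_1}\omega\ne0$. Near that point we use $\omega$ as an integration variable in Eq. (7). For some $C',\omega_0>0$,

$$
F(\tau)\ge C'\int_{-\omega_0}^{\omega_0}d\omega\,\frac{\sin^2(\omega\tau/2)}{(\omega/2)^2}\sim2\pi C'\tau. \qquad ∎
$$

## Appendix E: Resonances for general $n$

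**Part (i).** By the Pauli principle, a site with $n_j$ atoms contributes at least $\binom{n_j}{2}$ to $K$. Thus $K\ge P$, and at unit filling $K=0$ only for $\psi_0$. Degeneracy with $\psi_0$ requires $\Omega/U=P/K\le1$. For $\Omega>U$, conservation of $\langle H\rangle=0$ gives

$$
(\Omega-U)\langle K\rangle\le\langle\Omega K-UP\rangle=J\sum_j\langle T_j\rangle\le2JL .
$$

**Part (ii).** Any other degenerate state has $K\ge q$, and one hop changes $K$ by at most $n-1$. This gives the lower bound on the order.

For the upper bound, first take $n=2$ and small $\phi>0$. Use the strings of Eq. (4) and the matrix $M_{hd}$ at every junction. To leading order, $y$ starts as a multiple of $(y_1,\phi y_2)$ with $y_1,y_2>0$. By Eq. (4), $RM_{hd}$ preserves this form and contributes one factor of $\phi$ through $\kappa$. The matrix $RM_\downarrow$ also preserves the form and contributes one factor of $\phi$. The final projection on $\downarrow$ gives one more. Hence $A_f=A_*\phi^q+O(\phi^{q+1})$ with $A_*\neq0$.

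For general $n$, take the same cluster in levels $0$ and $1$. Its amplitude at order $m=q+2p-2$ is a sum over hopping paths. Each path contributes the product of its hopping matrix elements times a weight that depends only on the $H_0$ energies along it. Now

$$
R_{\nu'\nu}=O(\phi^{|\nu'-\nu|}),\qquad R_{\nu\nu}=1+O(\phi^2),\qquad R_{10}=-R_{01}=\tfrac12\sqrt{n-1}\,\phi+O(\phi^3).
$$

Only paths on which no level index decreases contribute at order $\phi^q$. Since they end in levels $0$ and $1$, they never leave these levels. The coefficient of $\phi^q$ is therefore $(n-1)^{q/2}A_*\ne0$.

In units of $J^m/U^{m-1}$, the amplitude is thus a nonzero Laurent polynomial in $e^{i\phi/2}$ with algebraic coefficients. It has finitely many zeros, and $e^{i\phi}$ is algebraic at each of them.

**Part (iii).** Since $q>(n-1)(\ell-1)$, every $\nu_i$ is positive. The only $\ell$-step paths to the stated final state are the orderings of the $\ell$ commuting hops $a^\dagger_{i+1,\nu_i}a_{i0}$.

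After any subset of these hops, the energy is a sum of terms indexed by $i=1,\dots,\ell-1$. Term $i$ equals $U-K_i\Omega$ if hop $i$ has occurred and hop $i+1$ has not. It equals $K_i\Omega$ in the opposite case, and zero otherwise. All intermediate energies are therefore positive. Up to sign and hopping matrix elements, the amplitude is the sum over orderings of the product of their inverses.

Write each inverse as $\int_0^\infty e^{-E\tau}d\tau$, and assign a time $\tau_i$ to hop $i$. The sum over orderings becomes an integral over all differences $\tau_{i+1}-\tau_i\in\mathbb R$, which factorizes into

$$
\prod_{i=1}^{\ell-1}\left[\frac1{U-K_i\Omega}+\frac1{K_i\Omega}\right].
$$

This gives Eq. (9). It is nonzero for $sc\ne0$, so the lower bound of part (ii) is attained. ∎
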